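\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{conj}[prob]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A local-global principle for Hilbert cubes in the squares]{A local-global principle for Hilbert cubes of dimension 3 in the set of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert cube of dimension $3$ is a set $a_0+\{0,a_1\}+\{0,a_2\}+\{0,a_3\}$ with non-zero generators $a_1,a_2,a_3$. We prove that, for all sufficiently large primes $p$, every such cube in the quadratic residues modulo $p$ is the reduction of a cube in the perfect squares. The same holds modulo $p^k$, and the ratios $a_1/a_0$, $a_2/a_0$, $a_3/a_0$ can at the same time be taken as close as we like to any three positive real numbers.

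For moduli with any number of large prime factors we obtain the same conclusion after removing a proportion $O(p^{-1/6})$ of the cubes at each prime $p$. It follows that the Calabi--Yau threefold which parametrizes these cubes has the Hilbert property over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{1,2,\ldots\}$ and let $\mathcal S$ denote the set of squares of integers. The Hilbert cube of dimension $d$ with base $a_0$ and non-zero generators $a_1,\ldots,a_d$ is the set
\[
H(a_0;a_1,\ldots,a_d)=a_0+\{0,a_1\}+\cdots+\{0,a_d\}.
\]

Brown, Erd\H{o}s and Freedman \cite{BEF} raised the question whether $\mathcal S$ contains cubes of every dimension. Dietmann and Elsholtz \cite{DE} showed that a cube in $\mathcal S\cap[1,N]$ has dimension $O(\log\log N)$. The Bombieri--Lang conjecture gives an absolute bound \cite{CG}, and a proof of that conjecture has recently been announced (see \cite[Section 1.4]{Tur}). No example of dimension $4$ is known. For cubes in other arithmetic sets, see \cite{CMY,DER}.

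In dimension $3$ there are examples, such as
\[
H(1;528,840,840)=\{1^2,23^2,29^2,37^2,41^2,47^2\}.
\]
Bremner, Elsholtz and Ulas \cite{BEU} made the first systematic study of this case. Using elliptic curves they constructed parametric families, which contain $\gg N^{1/4}$ cubes with coprime entries up to $N$. They deduced that each ratio $a_i/a_j$, taken on its own, runs through a dense subset of $\R_+$. Their explicit families lie on finitely many curves and surfaces inside a threefold, so they leave the following question open.

\begin{prob}\label{prob:which}
Which cubes of dimension $3$ occur in the squares? Are $a_0,a_1,a_2,a_3$ subject to any inequalities or congruences besides the local ones?
\end{prob}

The local conditions are as follows. For odd $m\in\N$, a \emph{cube modulo $m$} is a tuple $b=(b_0,b_1,b_2,b_3)\in(\Z/m\Z)^4$ such that $b_1,b_2,b_3$ are units and the eight sums in $H(b_0;b_1,b_2,b_3)$ are squares of units. Write $\mathcal C(m)$ for the set of these tuples. For primes $p$ one has $|\mathcal C(p)|\sim p^4/256$. We say that $b$ \emph{lifts densely} if
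\[
\left\{\Bigl(\frac{a_1}{a_0},\frac{a_2}{a_0},\frac{a_3}{a_0}\Bigr):\ a\in\N^4,\ \ H(a_0;a_1,a_2,a_3)\subset\mathcal S,\ \ a\equiv b \!\!\pmod m\right\}
\]
is dense in $\R_+^3$.

\begin{thm}\label{thm:one}
There is an absolute constant $p_0$ such that, for every prime $p>p_0$ and every $k\geq1$, every cube modulo $p^k$ lifts densely.
\end{thm}

\begin{thm}\label{thm:many}
For each prime $p>p_0$ there is a set $\mathcal B_p\subset\mathcal C(p)$, with $|\mathcal B_p|\ll p^{-1/6}|\mathcal C(p)|$, such that the following holds. Let $m\in\N$ have no prime factor $\leq p_0$, and let $b$ be a cube modulo $m$. If $b\bmod p\notin\mathcal B_p$ for all $p\mid m$, then $b$ lifts densely.
\end{thm}

The sets $\mathcal B_p$ do not depend on $m$, and the number of prime factors of $m$ is unrestricted. The case $m=1$ already strengthens the density theorem of \cite{BEU}.

\begin{cor}\label{cor:real}
The triples $(a_1/a_0,a_2/a_0,a_3/a_0)$ with $a_i\in\N$ and $H(a_0;a_1,a_2,a_3)\subset\mathcal S$ are dense in $\R_+^3$.
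\end{cor}

The square roots of the eight sums form a point on an intersection $V$ of four quadrics in $\PP^7$. This is a nodal Calabi--Yau threefold. In particular it is not unirational, so no single parametrization can prove the theorems above.

A subset of $V(\Q)$ is \emph{thin} if it is covered by a proper closed subset of $V$ and finitely many sets $f(Y(\Q))$, where $Y$ is irreducible and $f\colon Y\to V$ is dominant of finite degree at least $2$.

\begin{cor}\label{cor:thin}
The set $V(\Q)$ is not thin. That is, $V$ has the Hilbert property over $\Q$.
\end{cor}

The closest earlier results known to us concern K3 surfaces. Pannekoek \cite{Pan} used quadratic twists to prove $p$-adic density of rational points on Kummer surfaces of squares of elliptic curves. For such surfaces, Konstantinou, Navone and Spencer \cite{KNS} recently obtained simultaneous density at certain infinite sets of primes, and an example with density at each single prime. Corvaja and Zannier \cite{CZ} proved the Hilbert property for the Fermat quartic by means of two fibrations.

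We borrow the use of twists from \cite{Pan} and the use of two fibrations from \cite{CZ}. Reaching points of a Kummer surface over a finite field from the genus $2$ curve is an idea of Bogomolov and Tschinkel \cite{BT}. Weil's bound was applied to orbits of points of large order by Bourgain, Gamburd and Sarnak \cite{BGS}.

Our proof runs as follows. We fibre $V$ by Kummer surfaces of Jacobians on which an order in $M_2(\Q)$ acts. Changing the sign of one square root interchanges an exceptional line with the image of the genus $2$ curve. This allows us to alter a limit of rational points at one prime while leaving it unchanged at all the others, and gives Theorem~\ref{thm:many}. For a single prime, two fibrations of $V$ by abelian surfaces then remove the exceptional set.

We do not settle the question of Brown, Erd\H{o}s and Freedman or the existence of cubes of dimension $4$. The last section describes what remains of Problem~\ref{prob:which}.

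\section{Notation}

The letters $p,q,\ell$ denote primes, $\tau(n)$ is the number of divisors of $n$, and $\mu$ is the M\"obius function. Implied constants depend at most on $\eps>0$. The constant $p_0\geq5$ will be enlarged finitely many times. For a profinite abelian group $G$, we write $G_\ell$ for its pro-$\ell$ part.

The threefold $V\subset\PP^7$ is given by
\[
u_0^2+u_3^2=u_1^2+u_2^2,\qquad v_0^2-u_0^2=v_1^2-u_1^2=v_2^2-u_2^2=v_3^2-u_3^2 .
\]
The squares of the eight coordinates are the eight sums of the cube with
\begin{equation}\label{eq:a}
a_0=u_0^2,\quad a_1=u_1^2-u_0^2,\quad a_2=u_2^2-u_0^2,\quad a_3=v_0^2-u_0^2 .
\end{equation}
Let $U$ be the open subscheme of $V$, over $\Z[1/2]$, on which $a_1,a_2,a_3$ and all eight coordinates are invertible. By \eqref{eq:a}, it is an \'etale cover of degree $2^7$ of an open subset of $\PP^3$. The eight sums are pairwise non-proportional linear forms, so $U$ is smooth with geometrically irreducible fibres. The Lang--Weil estimate gives $|U(\F_p)|\sim p^3$, and hence $|\mathcal C(p)|\sim p^4/256$.

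\begin{lem}\label{lem:scale}
Let $b\in\Z^4$ represent a cube modulo $m$. For each $p\mid m$, choose by Hensel's lemma a point $x_p\in U(\Z_p)$ above $b$. Suppose that, for every $x_\infty\in U(\R)$, the images in $\PP^3$ of $x_\infty$ and the $x_p$ can be approximated simultaneously by the image of a point of $U(\Q)$. Then $b$ lifts densely.
\end{lem}

\begin{proof}
Every triple of positive ratios comes from some $x_\infty$. Write a sufficiently good approximation with coprime integer coordinates. Their ratios are units at each $p\mid m$, so the coordinates are prime to $m$. The integers \eqref{eq:a} are positive and satisfy $a_i/a_0\equiv b_i/b_0\pmod m$. Since $b_0/a_0$ is a square modulo $m$, multiplication by a suitable square gives $a\equiv b\pmod m$.
\end{proof}

\section{A pencil of Kummer surfaces}

\subsection{The surfaces}
On $U$ put
\[
\alpha=\frac{u_1+u_0}{u_3+u_2},\qquad \xi=\frac{u_3+u_2}{2},\qquad \eta=\frac{u_1-u_0}{2}.
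\]
Since $u_1^2-u_0^2=u_3^2-u_2^2$, we have
\begin{equation}\label{eq:u}
u_0=\alpha\xi-\eta,\quad u_1=\alpha\xi+\eta,\quad u_2=\xi-\alpha\eta,\quad u_3=\xi+\alpha\eta .
\end{equation}
Thus the fibre of $U$ above $\alpha$ is open in the surface
\[
X=X_\alpha:\qquad v_0^2-u_0^2=v_1^2-u_1^2=v_2^2-u_2^2=v_3^2-u_3^2
\]
in $\PP^5$, where the coordinates are $\xi,\eta,v_0,\ldots,v_3$ and the $u_j$ are given by \eqref{eq:u}.

Let $s$ be the involution of $X$ which changes the sign of $v_0$. Let $L\subset X$ be the line $v_j=u_j$ $(0\leq j\leq3)$, and put $L'=s(L)$. The two lines meet at the point $z$ where $u_0=0$, and $s(z)=z$.

Let $J$ be the Jacobian of the genus $2$ curve
\[
C:\qquad y^2=f(x)=(\alpha^2x^2-1)(x^2-\alpha^2)(x^2+1).
\]
We embed $C$ in $J$ by $P\mapsto[P-W]$, where $W=(1/\alpha,0)$. The next lemma is the classical description of a Kummer surface by three quadrics (see \cite[Chapter 16]{CF}). We include a proof in order to identify $L$ and $L'$.

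\begin{lem}\label{lem:kummer}
Over $\Q(\alpha)$ there is a rational map $\pi\colon J\dashrightarrow X$ which identifies $X$ with the minimal resolution of $J/\{\pm1\}$. The exceptional curve above $0$ is $L$, and the image of $C$ is $L'$.
\end{lem}

\begin{proof}
Let $\lambda_0,\ldots,\lambda_5$ be the linear forms $u_0,\ldots,u_3,\xi+i\eta,\xi-i\eta$ in $\xi,\eta$, so that $f(x)=\prod_j\lambda_j(x,1)$. Put $v_4=\xi+i\eta$ and $v_5=\xi-i\eta$. The equations of $X$ say exactly that there is a quadratic form $F$, on the space of linear forms, with
\[
v_j^2=F(\lambda_j)\qquad(0\leq j\leq5).
\]
Indeed, $F(\lambda)-\lambda(\xi,\eta)^2$ vanishes at $\lambda_4$ and $\lambda_5$ if and only if it is a constant multiple of the sum of the squares of the two coefficients of $\lambda$. That sum equals $1+\alpha^2$ for each of $\lambda_0,\ldots,\lambda_3$.

Geometrically, then, $X$ is the $(\Z/2\Z)^5$-cover of the projective plane of forms $F$, branched along six lines of which no three are concurrent. So $X$ is a smooth intersection of three quadrics, and therefore a K3 surface.

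A general point of $J$ is $[P_1+P_2-2W]$ with $P_n=(x_n,y_n)$. Assigning to it the form $F(\lambda)=\lambda(x_1,1)\lambda(x_2,1)$ defines a map $\psi\colon J\dashrightarrow\PP^2$ of degree $4$. The function $F(\lambda_j)/F(\lambda_0)$ on $J$ has divisor $2(C_j-C)$, where $C_j$ is a translate of $C$ by a $2$-torsion point. The pullback of $C_j-C$ under $[2]$ is principal. Hence $\psi\circ[2]$ lifts to a map $\pi\colon J\dashrightarrow X$, unique up to the signs of the $v_j$.

The blow-up of $J$ at $0$ is the symmetric square of $C$. On its exceptional curve we have $x_1=x_2=x$, say, and $[2]$ acts trivially there. We fix the signs by requiring that $v_j/v_0=\lambda_j(x,1)/\lambda_0(x,1)$ on this curve. Then $\pi$ is defined over $\Q(\alpha)$, is invariant under $-1$, and takes this curve to $L$. Its degree is $64/32=2$. It therefore induces a birational map of K3 surfaces, which must be an isomorphism.

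Finally, $2[P-W]=[P+P-2W]$. So on $\pi(C)$ we have $v_j=\pm\lambda_j(x(P),1)$, up to a common factor and with fixed signs. This line is different from $L$. Letting $P$ tend to $W$ shows that it meets $L$ at $z$, where only $v_0$ vanishes. Hence it is $L'$.
\end{proof}

Fix a non-zero multiple $\Delta\in\Z[\alpha]$ of $2(\alpha^5-\alpha)$ such that this description extends over $\Z[\alpha,1/\Delta]$. In particular, $X$ is smooth over this ring, and $\pi$ is an \'etale double cover from $J\setminus J[2]$ onto the complement of the sixteen exceptional lines. From now on $\alpha$ is specialized to values at which $\Delta$ is invertible.

Let $C^d$ be the twist $dy^2=f(x)$, embedded in its Jacobian $J^d$ by means of $W$. Over a field $K$, every point of $X(K)$ outside the exceptional lines has the form $\pi(P)$ with $P\in J^d(K)$. The class $d\in K^*/K^{*2}$ is unique, and $P$ is unique up to sign. If $K=\Q_p$ and the reduction of the point also avoids the exceptional lines, then $d$ may be taken to be a unit, and $\pi$ commutes with reduction.

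\subsection{Endomorphisms}
Each curve $C^d$ has the involutions
\[
\sigma(x,y)=(-x,y),\qquad \rho(x,y)=(1/x,\,y/x^3).
\]
Their commutator is the hyperelliptic involution, so $\sigma\rho=-\rho\sigma$ on $J^d$. We identify the ring of endomorphisms $R=\Z[\sigma,\rho]$ with a subring of $M_2(\Z)$ by
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\rho=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
It contains $2M_2(\Z)$. Hence the multiplicative monoid
\[
\mathcal M=\prod_{\ell\ \mathrm{odd}}M_2(\Z_\ell)
\]
acts on $J^d(\Q_p)$ and $J^d(\F_p)$, where we let it act as the identity on the pro-$2$ part. We say that $g\in\mathcal M$ is \emph{supported} on a set of primes if $g_\ell=1$ for all other $\ell$.

The quotient of $C^d$ by $\sigma$ is the elliptic curve
\[
E^d:\qquad dy^2=(\alpha^2x-1)(x-\alpha^2)(x+1).
\]
It has rational $2$-torsion and Legendre parameter $\alpha^2$.

\begin{lem}\label{lem:groups}
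Let $p\geq5$, $\alpha\in\Z_p$, $\Delta(\alpha)\in\Z_p^*$ and $d\in\Q_p^*$.
\begin{enumerate}
\item For odd $\ell$ we have $J^d(\Q_p)_\ell\cong E^d(\Q_p)_\ell^{\,2}$, with the standard action of $M_2(\Z_\ell)$. If $d$ is a unit, the same holds over $\F_p$.
\item If $d$ is a unit and $N=|E^d(\F_p)|$, then $|J^d(\F_p)|=N^2$, and all prime factors of $N$ are less than $p$.
\item If $\ell>p$, then $J^d(\Q_p)_\ell=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The elliptic curves $(1\pm\sigma)J^d$ are interchanged by $\rho$, so $J^d$ is isogenous to $E^d\times E^d$. On pro-$\ell$ parts, pullback from $E^d$ is an isomorphism onto the image of the idempotent $(1+\sigma)/2$. This proves (1) and the first part of (2). The second part follows from $4\mid N$ and $N\leq(\sqrt p+1)^2<4p$.

If $d$ has even valuation, (3) follows from (1) and (2). Otherwise $E^d$ has additive reduction, and $E^d(\Q_p)$ has a pro-$p$ subgroup of index at most $4$.
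\end{proof}

\subsection{Good points modulo $p$}
Call a point of $X_\alpha(\F_p)$ \emph{good} if it equals $\pi(P)$, where $P\in J^d(\F_p)$ and the order of $P$ has a divisor $n>p^{4/5}$ which is coprime to $p-1$. Let $Z_p$ be the set of points of $U(\F_p)$ which have $\Delta(\alpha)=0$ or are not good.

\begin{lem}\label{lem:hit}
Let $p>p_0$ and let $\pi(P)$ be good, with $P\in J^d(\F_p)$. Then there is an invertible $g\in\mathcal M$, supported on primes less than $p$, such that $gP\in C^d(\F_p)$.
\end{lem}

\begin{proof}
Put $G=J^d(\F_p)$. Write $P=P'+P''$, where the order $n$ of $P'$ is coprime to $p-1$, and every prime factor of the order of $P''$ divides $p-1$. Then $n>p^{4/5}$.

Each prime $\ell\mid n$ is odd and less than $p$. Since $\ell\nmid p-1$, the Weil pairing shows that $E^d(\F_p)_\ell$ is cyclic. So $G[n]\cong(\Z/n\Z)^2$ by Lemma~\ref{lem:groups}. The group $\prod_{\ell\mid n}\mathrm{GL}_2(\Z_\ell)$ is transitive on the elements of order $n$, and it fixes $P''$. It is therefore enough to find $Q\in C^d(\F_p)$ such that $Q-P''$ has order $n$.

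The Riemann hypothesis for unramified abelian covers of a genus $2$ curve (see \cite[Chapter 9]{Ros}) gives
\[
\Bigl|\sum_{Q\in C^d(\F_p)}\chi(Q)\Bigr|\leq2\sqrt p
\]
for every non-trivial character $\chi$ of $G$. By orthogonality, for each $e\mid n$ the coset $P''+G[e]$ contains $e^2|C^d(\F_p)|/|G|$ points of the curve, up to an error of at most $2\sqrt p$. The number of suitable $Q$ is thus at least
\[
\frac{|C^d(\F_p)|}{|G|}\sum_{e\mid n}\mu(n/e)e^2-2\tau(n)\sqrt p .
\]
The first term is $\gg n^2/p>p^{3/5}$ and the second is $\ll p^{1/2+\eps}$. The difference is positive for large $p$.
\end{proof}

\begin{lem}\label{lem:count}
For $p>p_0$ we have $|Z_p|\ll p^{17/6}$.
\end{lem}

\begin{proof}
The roots of $\Delta$ and the exceptional lines contribute $O(p^2)$ points in total.

For the remaining pairs $(\alpha,d)$, with $d\in\F_p^*/\F_p^{*2}$, write $N=|E^d(\F_p)|=kN'$, where $N'$ is the largest divisor of $N$ coprime to $p-1$. The part of $J^d(\F_p)$ of order coprime to $p-1$ is $(\Z/N'\Z)^2$, and it has index $k^2$. So the number of $P\in J^d(\F_p)$ which fail to give a good point is at most
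\[
\min\bigl(N^2,\ k^2\tau(N')p^{8/5}\bigr)\ll\min\bigl(p^2,\ kp^{9/5+\eps}\bigr).
\]

For given $k$, Hasse's bound leaves at most $4\sqrt p/k+1$ values of $N$. Each is the order of $\ll p^{1/2+\eps}$ isomorphism classes of elliptic curves over $\F_p$ \cite[Proposition 1.9]{Len}. Each class arises from $O(1)$ pairs $(\alpha,d)$. Hence a given $k$ contributes
\[
\ll p^{1/2+\eps}\Bigl(\frac{\sqrt p}{k}\cdot kp^{9/5+\eps}+p^2\Bigr)\ll p^{14/5+2\eps}.
\]
Finally, $k\leq4p$ is composed of primes dividing $p-1$. The number of such $k$ is at most
\[
(4p)^\eps\prod_{\ell\mid p-1}(1-\ell^{-\eps})^{-1}\ll p^{2\eps}.
\]
Since $14/5<17/6$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

\subsection{Approximation on one Kummer surface}
Fix $\alpha\in\Q$ with $\Delta(\alpha)\neq0$, and put $X=X_\alpha$. Let $\Sigma$ be a finite, possibly empty, set of primes $p>p_0$ with $\alpha\in\Z_p$ and $\Delta(\alpha)\in\Z_p^*$.

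Let $\Omega$ be the set of $x\in\prod_{p\in\Sigma}X(\Q_p)$ such that all of $X(\R)\times\{x\}$ lies in the closure of $X(\Q)$. It is closed and stable under $s$. Our aim is the following.

\begin{prop}\label{prop:K3}
If the reduction of $x_p\in X(\Q_p)$ is good for every $p\in\Sigma$, then $(x_p)_{p\in\Sigma}\in\Omega$.
\end{prop}

An element $M\in1+2R$ has odd determinant. It is an isogeny of $J$ which fixes $J[2]$ pointwise, and it induces a rational map $\varphi_M\colon X\dashrightarrow X$ over $\Q$. If $MP\notin J[2]$, then $\varphi_M$ is regular at $\pi(P)$, with value $\pi(MP)$.

Since $M$ is \'etale, $\varphi_M$ is also regular along the exceptional lines. Each of them is the projectivized tangent space of $J$, on which $R\otimes\Q=M_2(\Q)$ acts by its standard representation. In a suitable coordinate, $\varphi_M$ therefore acts on such a line as the M\"obius transformation with matrix $M$.

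For $g\in\mathcal M$ and $x\in X(\Q_p)$, we define $gx$ in the following two cases:
\begin{itemize}
\item if $x=\pi(P)$ with $P\in J^d(\Q_p)$ and $gP\notin J^d[2]$, then $gx=\pi(gP)$;
\item if $x$ lies on an exceptional line and $\det g_p\neq0$, then $gx$ is the image of $x$ under the M\"obius transformation $g_p$.
\end{itemize}
If $g$ is invertible, then $gx$ is always defined.

\begin{lem}\label{lem:move}
Let $x\in\Omega$ and $g\in\mathcal M$, and suppose that $gx_p$ is defined for all $p\in\Sigma$. Then $gx\in\Omega$.
\end{lem}

\begin{proof}
The ring $R$ is dense in $R\otimes\widehat\Z$. Choose $M_n\in1+2R$ tending to $1$ in $R\otimes\Z_2$ and to $g_\ell$ in $M_2(\Z_\ell)$ for each odd $\ell$. For large $n$, the map $\varphi_{M_n}$ is regular at every $x_p$, and $\varphi_{M_n}(x)\to gx$. As $\Omega$ is closed, it suffices to show that $\varphi_{M_n}(x)\in\Omega$.

The points $y=\pi(Q)$, with $Q\in J^{\pm1}(\R)$ and $2Q\neq0$, are dense in $X(\R)$. Multiplication by the odd integer $\det M_n$ is surjective on $J^{\pm1}(\R)$, and it factors through $M_n$. So $y=\varphi_{M_n}(y')$ for some $y'\in X(\R)$ at which $\varphi_{M_n}$ is regular. Applying $\varphi_{M_n}$ to rational points tending to $(y',x)$, we obtain rational points tending to $(y,\varphi_{M_n}(x))$.
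\end{proof}

\begin{lem}\label{lem:base}
We have $(z,\ldots,z)\in\Omega$.
\end{lem}

\begin{proof}
Let $d=\pm1$ and $Q\in J^d(\R)$ with $2Q\neq0$. It suffices to approximate $(\pi(Q),z,\ldots,z)$.

The polynomial $f$ has four real roots, so $C^d(\R)$ has two components. Consequently $J^d(\R)$ has two components, and $C^d(\R)$ meets both of them \cite[Sections 3 and 4]{GH}. Choose a point $P\in C^d(\R)$ of infinite order in the component of $Q$. Both $\pi(P)$ and $z$ lie on $L'\cong\PP^1_\Q$. By weak approximation on this line, $(\pi(P),z,\ldots,z)$ is a limit of rational points.

One of the points $(1\pm\sigma)P$ has infinite order. Applying $\rho$, we see that $RP$ contains a point of infinite order on each of the elliptic curves $(1\pm\sigma)J^d$. Hence, for each $n\geq2$, the group $n!RP$ is dense in the identity component of $J^d(\R)$.

We may therefore choose $M_n\in1+n!R$ with $M_nP\to Q$. The map $\varphi_{M_n}$ is regular at $\pi(P)$ and at $z$, so the image of $(\pi(P),z,\ldots,z)$ is again a limit of rational points. These images tend to $(\pi(Q),z,\ldots,z)$, because $M_n\to1$ in $M_2(\Z_p)$ for every $p$.
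\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K3}]
Write $\Sigma=\{p_1>p_2>\cdots>p_r\}$. We prove the following statement by descending induction on $j$:
\begin{quote}
if $x_{p_i}=z$ for $i\leq j$, and the reduction of $x_{p_i}$ is good for $i>j$, then $x\in\Omega$.
\end{quote}
The case $j=r$ is Lemma~\ref{lem:base}, and the case $j=0$ is the proposition. Let $j<r$ and let $x$ be as in the statement. Put $p=p_{j+1}$, and write $x_p=\pi(P)$ with $P\in J^d(\Q_p)$ and $d\in\Z_p^*$.

\smallskip
\emph{Step 1: moving the reduction of $P$ onto the curve.}
Let $g$ be given by Lemma~\ref{lem:hit} for the reduction of $P$. For $q>p$ we have $g_q=1$, so $g$ fixes $z\in X(\Q_q)$. Since $g$ is invertible, it preserves orders, and so the other components keep good reductions. By Lemma~\ref{lem:move} applied to $g^{-1}$, it suffices to prove that $gx\in\Omega$. We may thus assume that the reduction of $P$ lies in $C^d(\F_p)$.

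\smallskip
\emph{Step 2: reaching $x_p$ from $z$.}
By Lemma~\ref{lem:groups}, reduction gives a decomposition
\[
J^d(\Q_p)\cong J^d(\F_p)\times\Z_p^2,
\]
whose second factor is the pro-$p$ part. The kernel of reduction modulo $p^2$ is $p\Z_p^2$.

The reduction of $P$ has $p$ distinct lifts to $C^d(\Z/p^2\Z)$, and at most one of them has trivial $p$-part. So there is a point $Q\in C^d(\Q_p)$ with the same reduction as $P$ whose component in $\Z_p^2$ is a primitive vector. Then $P=hQ$ for some $h\in\mathcal M$ supported at $p$.

The point $s\pi(Q)$ lies in $L(\Q_p)$, on which $\mathrm{GL}_2(\Z_p)$ is transitive. So $s\pi(Q)=h'z$ for some invertible $h'\in\mathcal M$ supported at $p$. Since $sz=z$, we obtain
\begin{equation}\label{eq:word}
x_p=h\,s\,h'\,s\,z .
\end{equation}

\smallskip
\emph{Step 3: the other primes.}
Let $q\in\Sigma$ with $q\neq p$, so that $h_q=h'_q=1$. If $q>p$, then $x_q=z$ is fixed by each of $h$, $h'$ and $s$. If $q<p$, then $h$ and $h'$ fix every point of $X(\Q_q)$. This is clear on the exceptional lines, and elsewhere it follows from Lemma~\ref{lem:groups}(3). In both cases $hsh'sx_q=x_q$.

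Let $x'$ be obtained from $x$ by replacing $x_p$ with $z$. Then $x'\in\Omega$ by the induction hypothesis, and $x=hsh'sx'$ by \eqref{eq:word}. Lemma~\ref{lem:move} now gives $x\in\Omega$.
\end{proof}

\subsection{Approximation on the threefold}

\begin{prop}\label{prop:V}
Let $\Sigma$ be a finite set of primes greater than $p_0$. Let $x_\infty\in U(\R)$, and for each $p\in\Sigma$ let $x_p\in U(\Z_p)$ have reduction outside $Z_p$. Then these points can be approximated simultaneously by a point of $U(\Q)$.
\end{prop}

\begin{proof}
After a small change of $x_\infty$, we may assume that $\Delta(\alpha(x_\infty))\neq0$. The map $\alpha$ is smooth at all the given points. Choose $\alpha\in\Q$ close to $\alpha(x_v)$ for every $v\in\Sigma\cup\{\infty\}$. By the implicit function theorem, the fibre above $\alpha$ has a local point close to $x_v$ for each $v$. At $p\in\Sigma$ this point has the same reduction as $x_p$, which is good. Now apply Proposition~\ref{prop:K3}.
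\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\mathcal B_p$ be the set of $b\in\mathcal C(p)$ for which all points of $U(\F_p)$ above $b$ lie in $Z_p$. By Lemma~\ref{lem:count},
\[
|\mathcal B_p|\leq p|Z_p|\ll p^{4-1/6}.
\]
The theorem follows from Proposition~\ref{prop:V} and Lemma~\ref{lem:scale}.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

\subsection{Cubes as pairs of points on an elliptic curve}
In addition to $\alpha$, we use the functions
\[
\beta=\frac{u_1+u_0}{u_3-u_2},\qquad
\gamma=\frac{v_1+v_0}{v_3+v_2},\qquad
\delta=\frac{v_1+v_0}{v_3-v_2}.
\]
Put $\br{x}=x-1/x$. By \eqref{eq:u} we have $\beta=\xi/\eta$, $a_1=4\alpha\xi\eta$ and $a_2=(1-\alpha^2)(\xi^2-\eta^2)$. Together with the corresponding formulas for the $v_j$, this gives
\begin{equation}\label{eq:abcd}
\br\alpha\br\beta=\br\gamma\br\delta,\qquad
\frac{\alpha\beta}{\gamma\delta}=\Bigl(\frac{u_1+u_0}{v_1+v_0}\Bigr)^2 .
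\end{equation}
Both sides of the first equation are equal to $-4a_2/a_1$.

Conversely, suppose that $\alpha,\beta,\gamma,\delta$ are non-zero, satisfy the first equation, and have $\alpha\beta/(\gamma\delta)=c^2$. Define the $u_j$ by \eqref{eq:u} with $(\xi,\eta)=(\beta,1)$. Define the $v_j$ by the same formulas, with $(\gamma,c\delta,c)$ in place of $(\alpha,\xi,\eta)$. This gives a point of $V$.

Thus $U$ is a double cover of an open subset $Y$ of the hypersurface $\br\alpha\br\beta=\br\gamma\br\delta$, and the map $U\to\PP^3$ factors through $Y$. For a field $K$, the image of $U(K)$ is the set $Y(K)^\square$ of points at which $\alpha\beta\gamma\delta$ is a square. For example, $H(1;528,840,840)$ corresponds to $(\alpha,\beta,\gamma,\delta)=(4/11,3,3/4,11)$.

Consider the two invertible functions
\[
t=\br\alpha/\br\gamma,\qquad t'=\br\alpha/\br\delta
\]
on $Y$. The sign change $v_2\mapsto-v_2$ interchanges $\gamma$ and $\delta$, and hence $t$ and $t'$. Since the $v_j$ are invertible, neither
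\[
\gamma/\delta=\frac{v_3-v_2}{v_3+v_2}\qquad\text{nor}\qquad\gamma\delta=\frac{v_1+v_0}{v_1-v_0}
\]
equals $\pm1$. As $\br\gamma^2-\br\delta^2=(\gamma^2-\delta^2)(1-\gamma^{-2}\delta^{-2})$, it follows that
\begin{equation}\label{eq:tt}
t^2\neq t'^2
\end{equation}
at every point of $Y$, in any characteristic other than $2$.

For $t\neq0,\pm1$ consider the elliptic curve
\[
D_t:\qquad y^2=x(x+1)(x+t^2).
\]
The substitution $x=-t\alpha/\gamma$, $y=-\alpha(x+t^2)$ identifies the curve $\br\alpha=t\br\gamma$ with $D_t\setminus D_t[2]$. By \eqref{eq:abcd}, the pair $(\delta,\beta)$ satisfies the same equation as $(\alpha,\gamma)$. So the fibre of $Y$ above $t$ is open in $D_t\times D_t$.

Let $\kappa\colon D_t(K)\to K^*/K^{*2}$ be the usual homomorphism induced by $x$. A point $(t,P,P')$ of $Y(K)$ lies in $Y(K)^\square$ if and only if $\kappa(P)=\kappa(P')$.

\subsection{Removing the exceptional set}
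Fix $p>p_0$. Call $w\in Y(\Q_p)^\square$ \emph{attainable} if all of $Y(\R)^\square\times\{w\}$ lies in the closure of $Y(\Q)^\square$. This property is preserved when $\gamma$ and $\delta$ are interchanged.

Let $t\in\Z_p$ with $t\not\equiv0,\pm1\pmod p$. Call a point $(t,Q,Q')\in Y(\Q_p)$ \emph{primitive} if $Q$ and $Q'$ generate a dense subgroup of $D_t(\Q_p)$ and $\kappa(Q)=\kappa(Q')\neq1$.

\begin{lem}\label{lem:primitive}
If one primitive point above $t$ is attainable, then every point $(t,P,P')\in Y(\Q_p)^\square$ is attainable.
\end{lem}

\begin{proof}
Let $(t,Q,Q')$ be primitive and attainable. Let $(t_\infty,P_\infty,P'_\infty)\in Y(\R)^\square$, where we may assume that $t_\infty\neq\pm1$.

The two components of $D_{t_\infty}(\R)$ are distinguished by the sign of $x$, so $P_\infty$ and $P'_\infty$ lie on the same one. Choose $T$ among the sections $O$ and $(-1,0)$ so that $P_\infty-T$ and $P'_\infty-T$ lie on the identity component.

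Choose integers $n_{ij}$ such that
\[
n_{11}Q+n_{12}Q'\qquad\text{and}\qquad n_{21}Q+n_{22}Q'
\]
are as close as we wish to $P-T$ and $P'-T$ in $D_t(\Q_p)$. Adding a highly divisible integer to $n_{11}$ and $n_{22}$, we may assume that $\det(n_{ij})\neq0$. The map $\kappa$ is locally constant, $\kappa(P)=\kappa(P')$, and $\kappa(Q)=\kappa(Q')\neq1$. Therefore
\[
n_{11}+n_{12}\equiv n_{21}+n_{22}\pmod2 .
\]
It follows that the map
\[
\Phi(t,A,A')=(t,\ n_{11}A+n_{12}A'+T,\ n_{21}A+n_{22}A'+T),
\]
which is defined over $\Q$, preserves the condition $\kappa(A)=\kappa(A')$.

The identity component of $D_{t_\infty}(\R)$ is divisible. So $(t_\infty,P_\infty,P'_\infty)$ has a preimage $w_\infty$ under $\Phi$ whose two points both lie on this component. After an arbitrarily small change of the real target, we may assume that $w_\infty\in Y(\R)$. Then $w_\infty\in Y(\R)^\square$.

By hypothesis there are points of $Y(\Q)^\square$ close to both $w_\infty$ and $(t,Q,Q')$. Their images under $\Phi$ are the required approximations.
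\end{proof}

\begin{lem}\label{lem:manyprim}
If $Y(\Z_p)$ has a point above $t$, then the primitive points of $Y(\Z_p)$ above $t$ have $\gg p^{2-\eps}$ distinct reductions modulo $p$.
\end{lem}

\begin{proof}
Put $G=D_t(\F_p)$. This group is generated by two elements, and $G/2G\cong(\Z/2\Z)^2$. The kernel of $\kappa$ on $G$ is the image of a $2$-isogeny, so it has index $2$. The proportion of pairs in $G^2$ which generate $G$ and have both members outside this kernel is therefore at least
\[
\frac18\prod_{\substack{\ell\,\mid\,|G|\\ \ell\ \mathrm{odd}}}\Bigl(1-\frac1\ell\Bigr)\Bigl(1-\frac1{\ell^2}\Bigr)\gg p^{-\eps}.
\]
The fibre of $Y$ modulo $p$ is non-empty, so its complement in $D_t\times D_t$ lies in a curve of bounded degree. This removes only $O(p)$ pairs.

Since $|G|<4p$ is divisible by $4$, it is prime to $p$. Hence $D_t(\Q_p)\cong G\times\Z_p$, and each remaining pair lifts to a primitive point.
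\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:scale}, it is enough to show that the image in $Y$ of every point of $U(\Z_p)$ is attainable. Suppose that one such image $w$ is not. By \eqref{eq:tt}, after interchanging $\gamma$ and $\delta$ if necessary, we have $t(w)\not\equiv0,\pm1\pmod p$.

By Lemma~\ref{lem:primitive}, no primitive point above $t(w)$ is attainable. By Lemma~\ref{lem:manyprim}, these points have $\gg p^{2-\eps}$ distinct reductions. On the fibre of $t$ modulo $p$, the function $t'$ takes each value $O(1)$ times for a given first point $(\alpha,\gamma)$, and so $O(p)$ times in all. Hence $t'$ takes $\gg p^{1-\eps}$ values modulo $p$, other than $0$ and $\pm1$, at unattainable points of $Y(\Z_p)$.

Choose one such point for each of these values, and apply the two lemmas again with $t'$ in place of $t$. We find that the unattainable points of $Y(\Z_p)$ have $\gg p^{3-2\eps}$ distinct reductions.

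On the other hand, Proposition~\ref{prop:V} shows that each of these reductions lies in the image of $Z_p$. Lemma~\ref{lem:count} then gives $p^{3-2\eps}\ll p^{17/6}$. With $\eps=1/20$, this is impossible for large $p$.
\end{proof}

\section{Proof of Corollary~\ref{cor:thin}}

Suppose that $V(\Q)$ is covered by a proper closed subset $V_0$ and by sets $f_i(Y_i(\Q))$, $1\leq i\leq r$, with $\deg f_i\geq2$. Enlarging $V_0$, we may assume that each $Y_i$ is geometrically irreducible and finite over $V\setminus V_0$.

By \cite[Theorem 3.6.2]{Ser}, for each $i$ there are a constant $c_i<1$ and infinitely many primes $p$ such that
\[
|f_i(Y_i(\F_p))|\leq c_ip^3 .
\]
Take distinct large primes $p_i$ of this kind. By Lemma~\ref{lem:count}, there is a point of $U(\F_{p_i})$ outside $V_0$, $Z_{p_i}$ and $f_i(Y_i(\F_{p_i}))$. Lift it to $U(\Z_{p_i})$.

Proposition~\ref{prop:V} gives a point $x\in U(\Q)$ outside $V_0$ which has all these reductions. Since $f_i$ is finite above the chosen residue class, a rational preimage of $x$ under $f_i$ would be integral at $p_i$. Its reduction would be a preimage over $\F_{p_i}$, which does not exist. So $x$ lies in none of the given sets, a contradiction. \qed

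\section{Further remarks}

The proof of Theorem~\ref{thm:one} uses the fact that $D_t(\Q_p)$ is topologically generated by two elements. A product of several such groups need not have this property. This is why we have not been able to remove the sets $\mathcal B_p$ from Theorem~\ref{thm:many}, although we expect that they are unnecessary.

\begin{conj}
If all prime factors of $m$ are sufficiently large, then every cube modulo $m$ lifts densely.
\end{conj}

We have not computed $p_0$. The case of small primes remains open, and so does that of primes dividing $a_1a_2a_3$ or one of the eight sums.

Our results concern congruences and ratios, and give no control over the size of $a_0$. In particular, they do not decide the conjecture in \cite{BEU} that every positive square is the base of a cube with coprime entries. Similarly, by Corollary~\ref{cor:real} every rectangular box is, up to scaling, a limit of cubes in the squares with $a_0/a_1\to0$. The value $a_0=0$ would give a perfect cuboid, and our method says nothing about it.

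\end{document}
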